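\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}

\newcommand{\cz}{\mathbb{C}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ptm}{{}^\Phi TM}
\newcommand{\ptsm}{{}^\Phi T^*M}
\newcommand{\heta}{\widehat{\eta}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem*{mtheorem}{Main Theorem}
\newtheorem{proposition}[theorem]{Proposition}
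\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title[The eta function on fibered cusps]{Poles of the eta function on manifolds with fibered cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eta function of the twisted Dirac operator of a metric $x^{2p}g_0$, where $g_0$ is any fibered cusp metric whose Dirac operator is fully elliptic. The origin is at most a simple pole, and the residue is given by the logarithmic divergence of a Chern--Simons integral. It vanishes for fibered cusps of product type, but not for all exact cusp metrics. We also treat every self-adjoint extension on metric horns, and we prove that the eta function is entire on locally symmetric spaces of $\mathbb{Q}$-rank one as soon as its defining series converges absolutely somewhere.
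\end{abstract}
\maketitle

\section{Introduction}

Atiyah, Patodi and Singer \cite{aps} measured the spectral asymmetry of a self-adjoint elliptic operator $D$ on a closed manifold by the value at $s=0$ of the meromorphic extension of
\[\eta(D,s)=\sum_{\lambda\in\Spec(D)\setminus\{0\}}\lambda|\lambda|^{-s-1}.\]
For a twisted Dirac operator in odd dimensions, Bismut and Freed \cite{bf} proved that the pointwise trace of $De^{-tD^2}$ is $O(t^{1/2})$. As a consequence the completed function
\[\heta(D,s):=\Gamma\left(\tfrac{s+1}{2}\right)\eta(D,s)=\int_0^\infty t^{\frac{s-1}{2}}\Tr(De^{-tD^2})\,dt\]
has at most simple poles at $-2,-4,\ldots$ and no other singularities. In particular $\eta(D,s)$ is regular at $0$ and vanishes at the negative odd integers.

Dirac operators on open manifolds can also have discrete spectrum. B\"ar \cite{bar} found this on hyperbolic manifolds of finite volume. Moroianu \cite{wlom} proved it for conformally cusp metrics under an invertibility condition at infinity. His results extend the eta function meromorphically, but allow a double pole at the origin. Loya, Moroianu and Park \cite{lmp} considered the case where the ends are exactly $x^{2p}(dx^2/x^4+h)$, the metric $h$ and the twisting connection do not depend on $x$, and the Dirac operator of $h$ is invertible. They showed that $\eta$ then has at most simple poles, located at $-2,-4,\ldots$, and that it is entire on hyperbolic manifolds. They left three problems open: fibered cusps, such as those of locally symmetric spaces of $\mathbb{Q}$-rank one; metric horns ($p>1$) without the invertibility condition; and the vanishing at the negative odd integers. For a related operator on fibered cusp quotients of $\mathrm{PSL}_2(\rz)$, their earlier work \cite{lmp2} gives a meromorphic extension with possible poles at $0$, $1$ and $2$, among others.

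We address these three problems, and we also remove the product hypothesis. Let $M$ be a compact spin manifold of odd dimension $n$, with a collar $[0,x_0)_x\times N$ of its boundary. Let $\phi:N\to B$ be a fibration with closed fiber $Z$, and set $m=\dim B+1$. (If $m$ varies between components, they are treated one at a time.) In local coordinates $y$ on $B$ and $z$ on $Z$, the vector fields $x^2\partial_x$, $x\partial_{y_i}$, $\partial_{z_j}$ form a frame of a bundle $\ptm$ over $M$ \cite{mm}. The prefix $\Phi$ will refer to objects built from this bundle which are smooth up to $x=0$. A \emph{fibered cusp metric} $g_0$ is any Euclidean metric on $\ptm$. Let $E\to M$ be a Hermitian bundle with a compatible $\Phi$-connection $\nabla^E$, meaning that the connection forms are sections of $\ptsm$. We call a connection \emph{smooth} if they are ordinary smooth $1$-forms on $M$. We denote by $D_p$ the twisted Dirac operator of
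\[g_p=x^{2p}g_0.\]

The data $(g_0,\nabla^E)$ are of \emph{product type} if, near $N$, the connection is pulled back from $N$ and
\begin{equation}\label{product}
g_0=\frac{dx^2}{x^4}+\frac{\phi^*g_B}{x^2}+g_Z,
\end{equation}
where $g_Z$ is a metric on the fibers of $\phi$, extended by zero on a horizontal distribution. They are \emph{asymptotically of product type} if they differ from such data by $x$ times $\Phi$-tensors. When $B$ is a point, these are respectively the setting of \cite{lmp} and the exact cusp metrics of \cite{wlom}.

\begin{assumption}\label{a1}
The operator $D_0$ is fully elliptic.
\end{assumption}

The definition is recalled in Section \ref{sec-models}. For data asymptotically of product type, it means that the Dirac operators along the fibers of $\phi$ are invertible.

Join smooth connections on $\ptm$ and $E$ (at $\tau=0$) to the Levi-Civita connection of $g_0$ and to $\nabla^E$ (at $\tau=1$), and view these paths as connections over $[0,1]_\tau\times M$. Let $T$ be the part of degree $n$ of the Chern--Simons form $\int_0^1\partial_\tau\lrcorner(\hat A\wedge\ch)\,d\tau$. For a $\Phi$-density, or a $\Phi$-form $\omega$ of top degree, put
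\[L(\omega):=\text{the coefficient of $\log(1/\epsilon)$ in the expansion of }\int_{x>\epsilon}\omega\text{ as }\epsilon\to0.\]
The functional $L$ vanishes on smooth forms and, by Stokes' formula, on differentials of $\Phi$-forms. Hence $L(T)$ does not depend on the choices made. It is the integral over $N$ of an expression in finitely many Taylor coefficients of $g_0$ and $\nabla^E$. The sign of Clifford multiplication is fixed so that the variation formula on closed manifolds takes the form \eqref{apsvar} below.

\begin{mtheorem}
Let $g_0$ be a fibered cusp metric and $\nabla^E$ a $\Phi$-connection satisfying Assumption \ref{a1}, and let $p>0$.
\begin{enumerate}
\item The function $\heta(D_p,s)$ is meromorphic on $\cz$. Its poles lie in the union of $\{-2,-4,\ldots\}$ and $\{k/p:k\in\zz,\ k\le m\}$. They are at most double at points common to the two sets, and at most simple elsewhere.
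\item The residue at the origin is
\[\Res_{s=0}\eta(D_p,s)=\frac2p\,L(T).\]
It vanishes if $\nabla^E$ and the Levi-Civita connection of $g_0$ are smooth, in particular for data of product type up to $O(x^2)$.
\item If the data are asymptotically of product type, there are no poles with $\Re(s)>0$. If moreover $L(T)=0$, then $\eta(D_p,s)$ is holomorphic for $\Re(s)>-\min(2,1/p)$, and for $\Re(s)>-2$ when $p=1$.
\end{enumerate}
\end{mtheorem}

Regularity at the origin therefore holds on all fibered cusps of product type. In general it fails. If $\vartheta$ is a $1$-form and $h$ a metric on $S^2$, the untwisted operator on the $3$-ball with the exact cusp metric $g_0=(dx/x^2+x\vartheta)^2+h$ satisfies
\begin{equation}\label{example}
\Res_{s=0}\eta(D_p,s)=\frac{1}{96\pi^2p}\int_{S^2}\scal_h\,d\vartheta .
\end{equation}
Moreover, for $m=1$ and every $p$, each pole at $k/p$ allowed by the theorem occurs with the maximal allowed order (Proposition \ref{sharp}).

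The next two results do not use Assumption \ref{a1}.

\begin{theorem}\label{horn}
Let $B$ be a point, let the data be of product type, and let $p>0$. Let $D$ be a self-adjoint extension of $D_p$ with discrete spectrum; for $p>1$ every self-adjoint extension qualifies. Then $\heta(D,s)$ is meromorphic, with at most simple poles at $-2,-4,\ldots$ and no others. In particular $\eta(D,s)$ is regular at $0$ and vanishes at all negative odd integers.
\end{theorem}

\begin{theorem}\label{locsym}
Let $D$ be the Dirac operator of an odd-dimensional locally symmetric spin manifold of finite volume and $\mathbb{Q}$-rank one, twisted by a homogeneous bundle and a flat unitary bundle. If $D$ has discrete spectrum with polynomially bounded counting function, then $\heta(D,s)$ and $\eta(D,s)$ are entire.
\end{theorem}

We do not treat operators with continuous spectrum (see \cite{park} for hyperbolic manifolds) or spaces of higher $\mathbb{Q}$-rank. For compact locally symmetric spaces see \cite{ms}.

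Sections \ref{sec-models} and \ref{sec-mero} prove part (1) by finite propagation speed, in the manner of \cite{cgt}. The mere existence of a meromorphic extension could also be deduced from the complex powers of \cite{lm}. Section \ref{sec-cancel} proves a local form of the adiabatic cancellations of Bismut and Cheeger \cite{bc}, by an argument in the spirit of Gilkey's invariance theory \cite{gilkey}. This gives part (3). Part (2) is proved in Section \ref{sec-res}. The difficulty there is that a deformation to product type need not preserve full ellipticity. We overcome it by enlarging the fiber and adapting Atiyah's rotation trick \cite{atiyah}. Section \ref{sec-ex} contains the examples, and Sections \ref{sec-horn} and \ref{sec-sym} prove Theorems \ref{horn} and \ref{locsym}.

\section{Local models at infinity}\label{sec-models}

Operators act on half-densities with values in a Hermitian bundle $S$. With this convention, conformal covariance reads $D_p=x^{-p/2}D_0x^{-p/2}$.

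Fix a metric $g_B$ and give $Y=[0,x_0)\times B$ the conic metric $g_Y=dx^2/x^4+g_B/x^2$. Let $V\to Y$ be the Euclidean bundle spanned by $e_0=dx/x^2$ and the $dy_i/x$. We identify it with its dual, and its lift with a subbundle of $\ptsm$. Its Levi-Civita connection is pulled back from $B$.

By an \emph{elliptic operator} we mean a symmetric first-order $\Phi$-differential operator $P$, defined near $N$, whose symbol is invertible on $\ptsm\setminus0$. Its normal family $\cN(P)(\zeta)$, $\zeta\in V_y$, acts on the fiber over $y\in B$. It is obtained by setting $x=0$ in the coefficients and replacing $x^2\partial_x$, $x\partial_{y_i}$ by $i$ times the components of $\zeta$. For large $|\zeta|$ it is invertible, and
\begin{equation}\label{parell}
\|\psi\|_{H^1(Z)}+|\zeta|\,\|\psi\|\le C\|\cN(P)(\zeta)\psi\|.
\end{equation}
The operator is \emph{fully elliptic} if $\cN(P)(\zeta)$ is invertible for all $\zeta$. Then \eqref{parell} holds for all $\zeta$.

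Let $H^1$ be the Sobolev space of $g_0$. Under Assumption \ref{a1}, the parametrix of \cite{mm} shows that $D_0:H^1\to L^2$ is Fredholm, and that $\psi\in x^bL^2$, $D_0\psi\in x^aL^2$ imply $\psi\in x^aH^1$, for all real $a,b$. So for $p>0$ the maximal domain of $D_p$ is $x^pH^1$. It follows that $D_p$ is essentially self-adjoint with discrete spectrum, and that $\dim\ker D_p$ does not depend on $p$; compare \cite{wlom,dindex}. The resolvent
\begin{equation}\label{resolvent}
(D_p-i)^{-1}=x^{p/2}(D_0-ix^p)^{-1}x^{p/2}
\end{equation}
is analytic in $p>0$.

Over a small open set of $B$, trivialize $\phi$ and $S$, and choose an orthonormal frame $e_0,\ldots,e_{m-1}$ of $V$. For $q=(\epsilon,y)\in Y$, let $u\in\rz^m$ be normal coordinates for $g_Y$ centered at $q$. By homogeneity of the cone, the point with coordinates $u$ is
\begin{equation}\label{chart}
\big(\epsilon\,\xi(y,\epsilon u),\ \upsilon(y,\epsilon u)\big),
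\end{equation}
where $\xi(y,v)=1+v_0+O(|v|^2)$ and $\upsilon(y,v)$ are smooth for small $v$, and $\partial_{v_0}\upsilon(y,0)=0$. In the coordinates $(u,z)$, the coefficients of a $\Phi$-operator thus have the form
\begin{equation}\label{slow}
a(q,\epsilon u,z),\qquad\text{with $a$ smooth down to }\epsilon=0.
\end{equation}
The same is true for $\epsilon^pD_p=\xi^{-p/2}D_0\xi^{-p/2}$.

Let $\kappa\in C_c^\infty(\rz^m,\rz^m)$ satisfy $\kappa(v)=v$ for $|v|\le\delta$ and $|\kappa|\le2\delta$. Replace $\epsilon u$ by $\kappa(\epsilon u)$ in \eqref{slow}, and take the symmetric part if the operator was symmetric. This defines the \emph{model} $P_q$ on $\rz^m\times Z$, equal to $P$ for $|u|<\delta/\epsilon$. The model of $\epsilon^pD_p$ is denoted $D_{p,q}$. At $\epsilon=0$ the model is translation invariant, and its Fourier transform is the normal family. The other models differ from it by $O(\delta+\epsilon)$ as maps $H^1\to L^2$. Hence, for small $\delta$ and $\epsilon$, the models of a fully elliptic operator have no spectrum in a fixed interval $(-c,c)$.

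\begin{lemma}\label{smooth}
Let $P$ be elliptic and $Q$ differential, with coefficients of the form \eqref{slow}, possibly depending smoothly on further parameters. For $f$ in the Schwartz space $\cS(\rz)$, the pointwise trace
\[\Theta[Qf(P)](q,z):=\tr\big(Q_qf(P_q)\big)(0,z;0,z)\]
is smooth in $q$, $z$ and the parameters, down to $\epsilon=0$. The map $f\mapsto\Theta[Qf(P)]$ is continuous from $\cS$ to $C^\infty$.
\end{lemma}

\begin{proof}
The graph norms of the powers of $P_q$ are uniformly equivalent to Sobolev norms. So $e^{itP_q}$ is bounded on each $H^k$, $k\in\zz$, uniformly in $t$ and $q$. It propagates supports with bounded speed. A derivative of order $j$ of the coefficients in $q$ or the parameters is $O(\langle u\rangle^j)$, together with its derivatives in $(u,z)$. By Duhamel's formula, on sections supported in a fixed compact set, the corresponding derivative of $e^{itP_q}$ is $O(\langle t\rangle^{2j})$ from $H^k$ to $H^{k-j}$. Integration against $\hat f$ bounds the derivatives of $f(P_q)$ by Schwartz seminorms of $f$. The same applies to $(1+P_q^2)^lf(P_q)$ for every $l$. Local elliptic regularity and induction on $j$ now show that all these derivatives have smooth kernels, with bounds of the same kind.
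\end{proof}

Using a partition of unity on $B$, we regard $\Theta[Qf(P)]$ as a $\Phi$-density near $N$, that is, as $x^{-m-1}$ times a smooth density. If $P,Q$ are $\Phi$-operators and $\hat f$ has compact support, then for small $x$ it is the pointwise trace of $Qf(P)$, with $f(P)$ defined through the wave equation. Such $f$ are dense in $\cS$, so
\[\Tr_\partial(Qf(P)):=L\big(\Theta[Qf(P)]\big)\]
does not depend on the choices. This is a form of the boundary residue trace of \cite{meni,lm}. If $P$ is fully elliptic, we may cut $f$ off near $0$ without changing $f(P_q)$. In that case
\begin{equation}\label{decay}
\Theta[Qe^{-tP^2}]\text{ decays exponentially in $C^\infty$ as }t\to\infty.
\end{equation}

The following lemma transfers identities from closed manifolds to the functional $L$.

\begin{lemma}\label{local}
Let $h\mapsto\beta(h)$ be a linear map from functions to densities on the open collar. Assume that, for the metric $g_0$, the value of $\beta(h)$ at a point is uniformly bounded by a $C^k$ norm of $h$ on a ball of fixed radius about that point. Assume that $x^{-w}\beta(x^w)$ is an entire family of $\Phi$-densities. If $\int\beta(h)=0$ whenever $h$ is supported in a small ball close to $N$, then $L(\beta(1))=0$.
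\end{lemma}

\begin{proof}
Let $\rho(x)$ be a cut-off with small support, equal to $1$ near $0$. A partition of unity and dominated convergence give $\int\beta(\rho x^w)=0$ for $\Re(w)>m$. By Taylor expansion in $x$ this integral extends meromorphically, with residue $L(\beta(1))$ at $w=0$.
\end{proof}

\section{Meromorphic extension of the eta function}\label{sec-mero}

Suppose that Assumption \ref{a1} holds. For $p\ge0$, let $k_p(t)$ be the $\Phi$-density given by the pointwise trace of $D_{p,q}\exp(-tD_{p,q}^2)$ at $u=0$. The heat parametrix is local and depends smoothly on parameters, so $k_p(t)$ has an expansion in $C^\infty$ as $t\to0$. As $n$ is odd, the exponents lie in $\frac12+\zz$. For $\epsilon>0$ the model is a twisted Dirac operator near $u=0$, so the negative powers are absent by \cite{bf}. By continuity they are also absent at $\epsilon=0$. Together with \eqref{decay}, this shows that
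\begin{equation}\label{ap}
\Gamma\left(\tfrac{s+1}2\right)a_p(s):=\int_0^\infty t^{\frac{s-1}2}k_p(t)\,dt
\end{equation}
is a meromorphic family of $\Phi$-densities, smooth in $p\ge0$, with at most simple poles at $-2,-4,\ldots$ and no others.

For $p>0$, let $e_p(s)$ be the pointwise trace of $D_p|D_p|^{-s-1}$, this operator being $0$ on the kernel. For the same reasons, $\Gamma(\frac{s+1}2)e_p(s)$ has the same pole structure on compact subsets of the interior.

\begin{proposition}\label{density}
Near $N$ we have $e_p(s)=x^{ps}a_p(s)+r_p(s)$, where $\Gamma(\frac{s+1}2)r_p(s)$ is entire and $O(x^\infty)$, locally uniformly in $s\in\cz$ and $p>0$.
\end{proposition}

\begin{proof}
Let $f$ be a symbol on $\rz$, of any order. Then $\hat f$ is smooth away from $0$ and rapidly decreasing with all its derivatives. Cutting off $\hat f$ at a small multiple of $1/\epsilon$, we write $f=f_1+f_2$ with $f_2=O(\epsilon^\infty)$ in $\cS$. By finite propagation speed, $f_1(\epsilon^pD_p)$ and $f_1(D_{p,q})$ have the same kernel near $u=0$. By the spectral theorem and local elliptic estimates, both kernels for $f_2$ are smooth and $O(\epsilon^\infty)$ there. Thus the kernels of $f(\epsilon^pD_p)$ and $f(D_{p,q})$ differ near $u=0$ by a smooth term which is $O(\epsilon^\infty)$.

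Let $\chi\in C_c^\infty(-c,c)$ be nonnegative and equal to $1$ near $0$. Then $\chi(D_{p,q})=0$, so the pointwise trace of $\chi(\epsilon^pD_p)$ at $u=0$ is $O(\epsilon^\infty)$. On the nonzero eigenvalues with $|\lambda|<c\epsilon^{-p}$, the function $|\lambda|^{-s}$ is bounded by a power of $\epsilon$. By positivity, the pointwise trace of $\chi(\epsilon^pD_p)D_p|D_p|^{-s-1}$ is therefore entire and $O(\epsilon^\infty)$. The rest of $D_p|D_p|^{-s-1}$ is $\epsilon^{ps}f_s(\epsilon^pD_p)$, where $f_s=(1-\chi)\lambda|\lambda|^{-s-1}$ is an entire family of symbols. The comparison above shows that $r_p(s)$ is entire and $O(x^\infty)$. It vanishes at the negative odd integers because $e_p(s)$ and $a_p(s)$ do.
\end{proof}

\begin{proof}[Proof of part (1) of the Main Theorem]
The same argument bounds the pointwise trace of $|D_p|^{-s}$ by $x^{p\Re(s)}$ times a $\Phi$-density when $\Re(s)>n$. So the eta series converges absolutely for $\Re(s)>\max(n,m/p)$, with sum $\int_Me_p(s)$. Expand
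\begin{equation}\label{ck}
\int_Na_p(s)\sim\sum_{k\le m}c_k(s)\,x^{-k}\,\frac{dx}x.
\end{equation}
After multiplication by $x^{ps}$ and integration over $(0,x_1)$, the term of index $k$ gives $c_k(s)x_1^{ps-k}/(ps-k)$. The Taylor remainders are integrable in ever larger half-planes. The claim follows from \eqref{ap} and Proposition \ref{density}.
\end{proof}

\begin{proposition}\label{pzero}
For all $p>0$,
\[p\,\Res_{s=0}\eta(D_p,s)=\frac2{\sqrt\pi}\int_0^\infty\Tr_\partial\big(D_0e^{-\lambda^2D_0^2}\big)\,d\lambda.\]
\end{proposition}

\begin{proof}
Put $\ell_p=L(a_p(0))$, a smooth function of $p\ge0$. The left side is $\ell_p$ and the right side is $\ell_0$. By \eqref{resolvent}, the eigenvalues and normalized eigensections $\psi$ of $D_p$ form locally analytic branches. Differentiating $D_0\varphi=\lambda x^p\varphi$, where $\varphi=x^{-p/2}\psi$, gives $\partial_p\lambda=-\lambda\langle(\log x)\psi,\psi\rangle$. Hence, for large $\Re(s)$,
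\[\eta(D_{p_2},s)-\eta(D_{p_1},s)=s\int_{p_1}^{p_2}\!\int_M(\log x)\,e_p(s)\,dp.\]
Continue this identity through $\Im(s)\ne0$ to a punctured neighborhood of $0$. Since $\int_0^1x^{ps}\log x\,dx/x=-(ps)^{-2}$, the residues satisfy
\[\frac{\ell_{p_2}}{p_2}-\frac{\ell_{p_1}}{p_1}=-\int_{p_1}^{p_2}\frac{\ell_p}{p^2}\,dp.\]
Thus $\ell_p$ is constant.
\end{proof}

\section{Cancellations by reflection}\label{sec-cancel}

\begin{definition}
An elliptic operator is \emph{split} if it has the form
\begin{equation}\label{split}
P=\sum_i\gamma(e_i)\nabla_{e_i}+K+\sum_{i<j}\gamma(e_i)\gamma(e_j)K'(e_i,e_j).
\end{equation}
Here $\gamma$ is a skew-adjoint Clifford action of $V$ on $S$, parallel for a smooth Hermitian connection $\nabla$. The derivative $\nabla_{e_i}$ is taken along the lift of $e_i$ to a horizontal distribution for $\phi$, and acts on vertical half-densities by Lie derivative. The operator $K$ differentiates only along the fibers, and $K'$ is an ordinary $2$-form on $Y$ with values in endomorphisms of $S$ over the fibers. Both are smooth up to $x=0$ and anticommute with $\gamma$.
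\end{definition}

The metric \eqref{product} is a Riemannian submersion over $(Y,g_Y)$. We use two standard facts about submersions \cite[Chapter 10]{bgv}, \cite{bc}. First, the Dirac operator of data of product type is split: $K$ is the fiberwise Dirac operator, and $K'$ is a multiple of Clifford multiplication by the curvature of the horizontal distribution. Second, the Levi-Civita connection differs from the direct sum of the connections on $V$ and on the vertical bundle by a covariant $3$-tensor built from this curvature and the second fundamental form of the fibers. That tensor is pulled back from $N$, so the Levi-Civita connection is smooth. Smoothness persists under perturbations of order $x^2$, because $x^2$ times a $\Phi$-form of degree one is a smooth form.

\begin{proposition}\label{cancel}
\textup{(a)} For data asymptotically of product type, $xk_p(t)$ is a smooth density up to $x=0$.

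\textup{(b)} Let $P$ be split and let $f\in\cS$ be even. Let $Q$ be either $P$, or an operator of the same form as the last two terms of \eqref{split}. Then $\Tr_\partial(Qf(P))=0$.
\end{proposition}

\begin{proof}
In case (a) take $P_q=Q_q=D_{p,q}$. We show, for all even $f$, that $\Theta[Qf(P)]$ is $O(\epsilon^m)$ in case (a) and $O(\epsilon^{m+1})$ in case (b). By Lemma \ref{smooth} we may assume that $\hat f$ has compact support. Then only a fixed ball $|u|\le C$ matters.

On that ball the operators are determined by geometric data $\fd(\epsilon)$. In case (a) these are the metric $\xi^{2p}g_0$ and the connection on $E$. In case (b), trivialize $S$ so that the $\gamma(e_i)$ do not depend on the base point. The horizontal derivative is then the spin connection of $g_Y$ plus a smooth $1$-form on $Y$, whose values are operators on $Z$ commuting with $\gamma$. The data are $g_Y$, this $1$-form, and the $0$-forms and $2$-forms which occur in $P$ and $Q$.

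Any data $\fd$ close to $\fd(0)$ define operators by the same formulas, and hence a pointwise trace $\Theta(\fd)$ at $(0,z)$. For a unit vector $e\in\rz^m$, let $R_e$ be the reflection in $e^\perp$. \emph{If $\fd$ is invariant under some $R_e$, then $\Theta(\fd)=0$.} Indeed, $R_e$ fixes $(0,z)$ and lifts to a unitary map which anticommutes with $P$ and $Q$. In case (a) this holds because $R_e$ is an orientation-reversing isometry and $n$ is odd. In case (b) the lift is $\gamma(e)R_e^*$, in the orthonormal frame $g_Y^{-1/2}\partial_{u_i}$.

The data $\fd(0)$ are invariant under all reflections. Say that a tensor is \emph{carried} by a subspace $F\subset\rz^m$ if it is invariant under $R_e$ for all $e\perp F$. We claim:
\begin{quote}
The coefficient of $\epsilon^j$ in $\fd(\epsilon)$ is a finite sum of terms carried by subspaces $F$ with $\dim F\le j$. In case (b) one can take $F\perp e_0$ whenever $\dim F=j$.
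\end{quote}
These coefficients are polynomial in $u$. Polynomials are linear combinations of powers of linear forms, and quadratic forms in $du$ are linear combinations of squares. So for metrics and $1$-forms, subspaces of dimension at most $2$ always suffice. In case (a) only $j=1$ remains. Since $g_Y=|du|^2+O(\epsilon^2)$, each term with $j=1$ is independent of $u$, or contains no $du$, or is a multiple of $u_0|du|^2$. Each is a sum of terms carried by lines.

In case (b), the metric $g_Y$ has no term with $j=1$. Its term with $j=2$ is given by the curvature tensor of the cone, which involves neither $u_0$ nor $du_0$. The claim also holds for any smooth function on $Y$. Indeed, by \eqref{chart} its coefficient of $\epsilon$ is affine in $u_1,\ldots,u_{m-1}$, and its higher coefficients are sums of terms carried by lines. The property in the claim is preserved by products and by $d$. It therefore holds for all smooth forms on $Y$, and the claim is proved.

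Write accordingly $\fd(\epsilon)=\fd(0)+\sum_a\epsilon^{j_a}\fd_a+O(\epsilon^{m+1})$, with $\fd_a$ carried by $F_a$. By the proof of Lemma \ref{smooth}, the remainder changes $\Theta$ by $O(\epsilon^{m+1})$, and $\Theta(\fd(0)+\sum s_a\fd_a)$ is smooth in the variables $s_a$. This function vanishes whenever the $F_a$ with $s_a\ne0$ fail to span $\rz^m$. So a monomial occurs in its Taylor series only if the spaces $F_a$ of its variables span $\rz^m$. After substituting $s_a=\epsilon^{j_a}$, such a monomial has degree at least $m$ in $\epsilon$. Degree exactly $m$ would force $\dim F_a=j_a$ for all its variables. In case (b) these $F_a$ would all be orthogonal to $e_0$, which is impossible.
\end{proof}

By (a), the coefficients $c_k$ in \eqref{ck} vanish for $k>0$. This proves the first assertion of part (3) of the Main Theorem. The second follows from parts (1) and (2). For $p=1$, note that a simple pole of $\heta$ at $s=-1$ is not a pole of $\eta$.

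\section{The residue at the origin}\label{sec-res}

On the space of elliptic operators, fully elliptic or not, consider the $1$-form
\[\alpha_P(X)=\frac2{\sqrt\pi}\Tr_\partial(Xe^{-P^2}).\]

\begin{lemma}\label{closed}
The form $\alpha$ is closed.
\end{lemma}

\begin{proof}
By continuity, we may replace the Gaussian by a function $f\in\cS$ with $\hat f$ compactly supported. Let $\partial_Xf(P)$ be the derivative in the direction $X$. It is given by Duhamel's formula, and we extend it complex linearly in $X$. Let $\beta(h)$ be the pointwise trace of
\[X_2\,\partial_{hX_1}f(P)-hX_1\,\partial_{X_2}f(P).\]
We must show that $L(\beta(1))=0$. The first two hypotheses of Lemma \ref{local} follow from Lemma \ref{smooth} and its proof, since $x^w=\epsilon^w\xi^w$ in the charts \eqref{chart}. If $h$ is supported in a small ball close to $N$, then $\beta(h)$ can be computed in a single model. The model is independent of $u$ outside a compact set, so we can replace $\rz^m$ by a large torus. In an eigenbasis on this closed manifold, both traces equal
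\[\sum_{j,k}\frac{f(\lambda_j)-f(\lambda_k)}{\lambda_j-\lambda_k}\,(hX_1)_{jk}(X_2)_{kj},\]
where the quotient means $f'(\lambda_j)$ if $\lambda_j=\lambda_k$. So $\int\beta(h)=0$.
\end{proof}

For a piecewise smooth path $P(\tau)$ of elliptic operators, let $I(\lambda)$ be the integral of $\alpha$ along the path $\lambda P(\tau)$. Call the path \emph{negligible} if $I(\lambda)\to0$ as $\lambda\to\infty$. We have established the following facts.
\begin{itemize}
\item[(i)] $I(\lambda)$ is invariant under homotopies with fixed ends (Lemma \ref{closed}).
\item[(ii)] A path of fully elliptic operators is negligible, by \eqref{decay}.
\item[(iii)] A path of split operators along which only $K$ and $K'$ vary is negligible (Proposition \ref{cancel}).
\end{itemize}

\begin{proposition}\label{rotation}
Let $P$ be split with $K'=0$. Suppose that $P+\tau W$ is elliptic for $0\le\tau\le1$ and fully elliptic for $\tau=1$. Then this path is negligible.
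\end{proposition}

\begin{proof}
We add new directions to the fiber. We then rotate the horizontal derivatives occurring in $W$ into multiplication by the new coordinates, which makes $W$ vertical.

\emph{Step 1: enlarging the fiber.} Choose $R$ such that $\cN(P+\tau W)(\zeta)$ is invertible for $|\zeta|\ge R$ and all $\tau$. Let $O(m)$ act diagonally on the unit sphere $\Sph$ of $\rz^m\oplus\rz^m\oplus\rz$. Give $\Sph$ an invariant metric which is Euclidean on disjoint balls of radius $2R$ about the two poles. Let $h$ be an invariant function equal to $\mathrm{const}\pm\frac12\mathrm{dist}^2$ on these balls, with no other critical points. On forms on $\Sph$, let $\sigma$ be the parity operator, put $b(v)=v\wedge+v\lrcorner$, and consider the Witten operator \cite{witten}
\[\cB=\hbar(d+d^*)+b(dh).\]
The constant $\hbar>0$ will be chosen in Step 3. The kernel of $\cB$ is isomorphic to $H^*(\Sph)$. It is two-dimensional and even, and $O(m)$ acts trivially on it.

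Associating $\Sph$ to the orthonormal frame bundle of $V$, we obtain a fibration over $B$ with fiber $Z\times\Sph$. Coupling to the connection of $V$ turns first-order $\Phi$-operators on $S$ into $\Phi$-operators on $S\otimes\Lambda T^*\Sph$, which we denote by the same letters. They commute with $\sigma$ and $\cB$, and the coupling terms are $O(x)$. The operator $\tilde P=\sigma P+\cB$ is split for the Clifford action $\sigma\gamma$.

The function $I(\lambda)$ of the path $\tilde P+\tau\sigma W$ is twice that of $P+\tau W$. To see this, take $f$ even with $\hat f$ compactly supported. Decompose the forms on $\Sph$ into eigenspaces of $\cB^2$, which are bundles of finite rank over $Y$. The bundle map $\cB$ anticommutes with $\sigma Wf(\tilde P+\tau\sigma W)$, so the nonzero eigenspaces contribute nothing to the pointwise trace. The kernel contributes two copies of $Wf(P+\tau W)$. It thus suffices to prove that the new path is negligible.

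\emph{Step 2: the rotation.} Let $w(\zeta)$, $\zeta\in V$, be the horizontal symbol of $W$, defined by $[W,F]=w(dF)$ for functions $F$ on $Y$. Let $W'$ be the symmetric part of $\sum w(e_i)\nabla_{e_i}$. Then $W''=W-W'$ differentiates only along $Z$, and $\cN(W')(\zeta)=iw(\zeta)$.

On the two balls we have $T^*\Sph=V\oplus V$. There we write $dh=(v,\bar v)$, and $b(\zeta)=b(\zeta,0)$ for $\zeta\in V$. Put $b'(\zeta)=i\sigma\gamma(\zeta)$. Then $b$ and $b'$ are anticommuting self-adjoint Clifford actions of $V$. The unitary endomorphism $U_\theta=\exp\big(\frac\theta2\sum_ib'(e_i)b(e_i)\big)$ commutes with $\sigma K$ and $b(0,\bar v)$, and
\[U_\theta\big(b'(\zeta)+b(v)\big)U_\theta^{-1}=b'(\zeta_\theta)+b(v_\theta),\qquad
\begin{aligned}\zeta_\theta&=\zeta\cos\theta+v\sin\theta,\\ v_\theta&=v\cos\theta-\zeta\sin\theta.\end{aligned}\]
Let $\chi:\Sph\to[0,1]$ be an invariant cut-off, supported in the balls and equal to $1$ on the concentric balls of radius $R$. Define symmetric operators
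\[W_\theta=\begin{cases}
\chi_\theta\,\sigma W,\quad\text{where }\chi_\theta=\chi-\theta(1-\chi),&-1\le\theta\le0,\\[2pt]
\chi\,U_\theta^{-1}\sigma\big(W''+\cos\theta\,W'+i\sin\theta\,w(v)\big)U_\theta,&0\le\theta\le\pi/2.
\end{cases}\]
The normal family of $\tilde P+\tau W_\theta$ is $\hbar(d+d^*)+\cL$, where $\cL$ is an operator on $Z$ depending on $\zeta$ and on the point of $\Sph$. If $\theta\le0$, then
\begin{equation}\label{L1}
\cL=\sigma\,\cN(P+\tau\chi_\theta W)(\zeta)+b(dh).
\end{equation}
If $\theta\ge0$, then \eqref{L1} holds outside the balls with $\chi_\theta=0$, while on the balls
\begin{equation}\label{L2}
U_\theta\cL U_\theta^{-1}=\sigma\,\cN(P+\tau\chi W)(\zeta_\theta)+b(v_\theta,\bar v).
\end{equation}
In each formula the two summands are self-adjoint and anticommute. Moreover, $\cL$ anticommutes with the symbol of $d+d^*$.

It follows that $\tilde P+\tau W_\theta$ is elliptic. For example, in case \eqref{L2}, its symbol at a covector $(\zeta,\omega,\nu)\in V\oplus T^*Z\oplus T^*\Sph$ is conjugate to a sum of three anticommuting self-adjoint terms. These are $\sigma$ times the symbol of $P+\tau\chi W$ at $(\zeta\cos\theta,\omega)$, then $-b(\zeta\sin\theta)$, and the symbol of $\hbar(d+d^*)$ at $\nu$. If the covector is nonzero, one of them is invertible.

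The operator $W_{\pi/2}$ is vertical. It anticommutes with $U_{\pi/2}^{-1}b(\zeta)U_{\pi/2}=-b'(\zeta)$, hence with $\sigma\gamma$. So the path $\tilde P+\tau W_{\pi/2}$ is negligible by (iii).

\emph{Step 3: full ellipticity at $\tau=1$.} Here $\cL$ is always invertible. In \eqref{L1}, either $dh\ne0$, or we are at a pole, where $\chi_\theta=1$ and $\cN(P+W)$ is invertible. In \eqref{L2}, the second summand is invertible unless $v_\theta=\bar v=0$. In that case $|\zeta_\theta|^2=|\zeta|^2+|v|^2$, so $\chi=1$ or $|\zeta_\theta|\ge R$, and the first summand is invertible.

By \eqref{parell} and compactness, $\|\psi\|_{H^1(Z)}+|\zeta|\|\psi\|\le C\|\cL\psi\|$ uniformly in all parameters. The anticommutator of $\cL$ and $d+d^*$ is a Clifford contraction of the derivative of $\cL$ along $\Sph$. It is of first order on $Z$ and affine in $\zeta$, so it is bounded relative to $\cL$. On $Z\times\Sph$ we obtain
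\[\|(\hbar(d+d^*)+\cL)\psi\|^2\ge(1-C'\hbar)\|\cL\psi\|^2,\]
with $C'$ independent of $\hbar$, $\zeta$ and $\theta$. For small $\hbar$, the path $\theta\mapsto\tilde P+W_\theta$ is therefore fully elliptic, and it is negligible by (ii).

On the boundary of the rectangle of parameters $(\tau,\theta)$, the side $\tau=0$ is constant, and the sides $\tau=1$ and $\theta=\pi/2$ are negligible. By (i), so is the side $\theta=-1$, which is the path $\tilde P+\tau\sigma W$.
\end{proof}

We recall the variation formula for a smooth family $D(\tau)$ of twisted Dirac operators on a closed spin manifold of odd dimension \cite{aps,bf}. If $\mathrm{CT}$ denotes the constant term of the expansion as $\lambda\to0$, then
\begin{equation}\label{apsvar}
\mathrm{CT}\Big[-\frac{2\lambda}{\sqrt\pi}\Tr\big(\dot De^{-\lambda^2D^2}\big)\Big]=2\int\partial_\tau\lrcorner(\hat A\wedge\ch).
\end{equation}
Both sides are the derivative of $\eta(D,0)+\dim\ker D$ modulo $2\zz$.

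\begin{proof}[Proof of part (2) of the Main Theorem]
Choose any data $(g',\nabla')$ of product type; no invertibility is required of them. Let $G$ be the $g'$-positive automorphism of $\ptsm$ with $|\omega|_{g_0}=|G\omega|_{g'}$, and put $G_\tau=1+\tau(G-1)$. The metrics $|G_\tau\omega|_{g'}$ and the connections $(1-\tau)\nabla'+\tau\nabla^E$ define Dirac operators $D(\tau)$. We identify their spinor bundles by means of $G_\tau$. Then $D(0)$ is split, $D(1)=D_0$, and the symbol of $D(\tau)$ is affine in $\tau$.

Let $P$ be obtained from $D(0)$ by deleting the term $K'$, and put $W=D_0-P$. The operators $D(\tau)$ and $P+\tau W$ have the same symbol. So the path $D(\tau)$ is homotopic to the segment from $D(0)$ to $P$, followed by $P+\tau W$. By (i), (iii) and Proposition \ref{rotation}, its function $I(\lambda)$ tends to $0$ at infinity.

Apply Lemma \ref{closed} to the family $\lambda D(\tau)$. The end $\tau=0$ does not contribute, by Proposition \ref{cancel}(b), so
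\[I'(\lambda)=\frac2{\sqrt\pi}\Tr_\partial\big(D_0e^{-\lambda^2D_0^2}\big).\]
Proposition \ref{pzero} now gives
\[p\,\Res_{s=0}\eta(D_p,s)=-\lim_{\lambda\to0}I(\lambda)=\int_0^1L(v_\tau)\,d\tau,\]
where $v_\tau$ is the constant term in the local expansion of the pointwise trace of $-\frac{2\lambda}{\sqrt\pi}\dot De^{-\lambda^2D^2}$, for $D=D(\tau)$.

Fix $\tau$. Let $\beta(h)$ be the density $v_\tau-2\partial_\tau\lrcorner(\hat A\wedge\ch)$, computed for the variation of the data in which $\dot G_\tau$ and $\nabla^E-\nabla'$ are multiplied by $h$. This is a $\Phi$-differential operator in $h$, with values in $\Phi$-densities. If $h$ is supported in a small ball, we can extend the data from this ball to a sphere, and \eqref{apsvar} gives $\int\beta(h)=0$. Hence $L(\beta(1))=0$ by Lemma \ref{local}. The connections at $\tau=0$ are smooth, so integration in $\tau$ yields $\int_0^1L(v_\tau)d\tau=2L(T)$.
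\end{proof}

\section{Examples of poles}\label{sec-ex}

In this section $B$ is a point and $n=3$.

\begin{proof}[Proof of \eqref{example}]
No metric on $S^2$ has harmonic spinors, so Assumption \ref{a1} holds. Use the oriented coframe formed by $e^0=dx/x^2+x\vartheta$ and an orthonormal coframe $e^1,e^2$ of $h$. Let $\bar\nabla$ be the direct sum of the trivial connection on the line of $e^0$ and the Levi-Civita connection of $h$. It is smooth, with curvature $\bar R^1{}_2=\frac12\scal_he^1\wedge e^2$. Since $de^0=x\,d\vartheta+O(x^2)$, the structure equations show that the Levi-Civita connection of $g_0$ is $\bar\nabla+\omega$, with $\omega=O(x)$ and
\[\omega^1{}_2=-\tfrac12x\,(*d\vartheta)\,e^0+O(x^2).\]
The part of degree $4$ of $\hat A$ is $\tr(R^2)/192\pi^2$. Hence
\[T=\frac{\tr(\omega\wedge\bar R)}{96\pi^2}+O(x^2)=\frac{1}{192\pi^2}\,\frac{dx}x\wedge\scal_h\,d\vartheta+O(x^2).\]
The error is $x^2$ times a $\Phi$-form, so it is smooth. Part (2) of the Main Theorem gives \eqref{example}.
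\end{proof}

If $\scal_h$ is not constant and $\vartheta=*d\scal_h$, the residue is nonzero. For $p=1$ we get a complete metric of finite volume on $\rz^3$ whose eta function has a pole at $0$.

\begin{proposition}\label{sharp}
Let $p>0$ and let $k\le1$ be an integer. On the solid torus there are data satisfying Assumption \ref{a1} for which $\heta(D_p,s)$ has a pole at $s_0=k/p$, of order two if $s_0\in\{-2,-4,\ldots\}$. The metric is of product type. The connection is asymptotically of product type if $k\le0$, and smooth if $k<0$.
\end{proposition}

\begin{proof}
Let $N$ be a flat torus, $F$ a nonconstant real function on $N$, and $\nu\ne0$ a small real number. The trivial line bundle on $N$ has a unitary connection $\nabla$ whose Dirac operator $D_N$ has chiral part $e^{-F}(2\bar\partial+\nu)e^F$. This operator is invertible. Near the boundary take
\[\nabla^E=\nabla+i\mu F\,x^{-k}\frac{dx}x,\qquad\mu\text{ small}.\]
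The models depend smoothly on $q$ and $\mu\epsilon^{1-k}$. So the derivative at $\mu=0$ of the coefficient $c_k(s)$ in \eqref{ck} can be computed from the translation invariant model. Up to sign, it equals
\[\frac s{2\pi}\int_\rz\Str\big(F(\zeta^2+D_N^2)^{-\frac{s+1}2}\big)d\zeta=\frac{\Gamma(\frac s2+1)}{\sqrt\pi\,\Gamma(\frac{s+1}2)}\,\cZ(s),\qquad\cZ(s):=\Str(F|D_N|^{-s}).\]
The function $\cZ$ is entire, because the expansion of $\Str(Fe^{-tD_N^2})$ contains only powers $t^j$ with $j=0,1,\ldots$. If $\cZ(s_0)\ne0$, the required Laurent coefficient of $\heta$ is nonzero for small $\mu\ne0$. It remains to arrange this.

Suppose that $s_0\notin\{0,-2,-4,\ldots\}$. In each chirality, $D_N^2$ has one small eigenvalue $\lambda(\nu)^2$, analytic in $\nu$ and comparable to $\nu^2$. As $\nu\to0$, the eigensections tend to multiples of $e^{-F}$ and $e^F$. Hence $\cZ(s_0)=|\nu|^{-s_0}u_1(\nu)+u_2(\nu)$ with $u_1,u_2$ smooth at $0$. We have $u_1(0)\ne0$, since $F$ has different averages for the weights $e^{-2F}$ and $e^{2F}$. As $|\nu|^{-s_0}$ is not smooth at $0$, $\cZ(s_0)$ cannot vanish for all small $\nu\neq0$.

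If $s_0=-2j$, then $\cZ(s_0)$ is a nonzero multiple of the coefficient of $t^j$ in $\Str(Fe^{-tD_N^2})$. On the two chiralities $D_N^2=\nabla^*\nabla\pm\Delta F$, where $\Delta\ge0$ is the Laplacian. Replace $F$ by $\delta F$. By Duhamel's formula, the term of order $\delta^2$ in the heat expansion is
\[\pm\frac1{2\pi}\int_0^1\big\langle F,e^{-r(1-r)t\Delta}\Delta F\big\rangle\,dr.\]
Its coefficient of $t^j$ is a nonzero multiple of $\langle F,\Delta^{j+1}F\rangle>0$. So any small $\delta\ne0$ works.
\end{proof}

\section{Eta function on product cusps and metric horns}\label{sec-horn}

For $t_0>0$, let $\cS_{t_0}$ be the space of odd Schwartz functions whose Fourier transform is supported in $(-t_0,t_0)$. In this section and the next we use that
\begin{equation}\label{approx}
\lambda e^{-t\lambda^2}\text{ differs from an element of $\cS_{t_0}$ by $O(t^\infty)$ in $\cS$, as }t\to0.
\end{equation}
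If the counting function of $D$ is polynomially bounded, then $f\mapsto f(D)$ is continuous from $\cS$ to the trace class. The error in \eqref{approx} is then $O(t^\infty)$ in trace norm.

The following proof uses the symmetry of the end exploited in \cite{lmp}, extended to the zero modes. Compare \cite[Theorem 5.2.5]{lesch} for cones, and \cite{lp} for the closed extensions on horns.

\begin{proof}[Proof of Theorem \ref{horn}]
On the collar, $D_0=c_0\,x^2\partial_x+D_N$, where $c_0$ is Clifford multiplication by $e_0$ and anticommutes with $D_N$. Let $\Pi$ be the projection onto $\ker D_N$. If $\Pi\ne0$ and $p\le1$, the essential spectrum is $\rz$ by \cite[Appendix A]{lmp}. So we may assume that $\Pi=0$ or $p>1$.

On the range of $1-\Pi$, the cylinder operator $D_0$ has an inverse whose kernel decays exponentially in the variable $1/x$. This inverse preserves the weights $x^a$. As in Section \ref{sec-models}, the corresponding part of the maximal domain of $D_p$ is $x^pH^1$ near $N$. On the range of $\Pi$ we have $D_p=c_0\partial_r$, where $r=x^{p-1}/(p-1)$ runs over a bounded interval, and the maximal domain is the Sobolev space of this interval. Thus the inclusion of the maximal domain in $L^2$ belongs to a Schatten class. Every self-adjoint extension $D$ therefore has discrete spectrum with polynomially bounded counting function. It is defined by a condition $\Pi\psi|_{r=0}\in\Lambda$, where $\Lambda\subset\ker D_N$ satisfies $c_0\Lambda=\Lambda^\perp$.

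Define a unitary operator $J$ on $L^2(N)$ as $c_0D_N|D_N|^{-1}$ on $(\ker D_N)^\perp$, as $1$ on $\Lambda$, and as $-1$ on $c_0\Lambda$. It anticommutes with $c_0$ and $D_N$. Hence, on sections supported in the collar, it preserves the domain of $D$ and anticommutes with $D$.

Let $\rho(x)$ be a cut-off supported in the collar and equal to $1$ near $N$. Functions of $x$ which are constant near $N$ preserve the domain, so the usual energy estimate applies. It shows that $e^{itD}\rho\psi$ stays supported in the collar for $|t|<t_0$, if $t_0$ is small. By uniqueness for the wave equation, $Je^{itD}\rho=e^{-itD}\rho J$ for these $t$. Hence $\Tr(\rho f(D)\rho)=0$ for $f\in\cS_{t_0}$, and \eqref{approx} gives $\Tr(\rho^2De^{-tD^2})=O(t^\infty)$.

The function $1-\rho^2$ has compact support in the interior. By \cite{bf}, $\Tr((1-\rho^2)De^{-tD^2})$ has an expansion in $t^{1/2},t^{3/2},\ldots$. The theorem follows by Mellin transform.
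\end{proof}

\section{Locally symmetric spaces of $\mathbb{Q}$-rank one}\label{sec-sym}

Let $G$ be a connected semisimple Lie group with finite center, $K$ a maximal compact subgroup, $\theta$ the Cartan involution and $\fg=\mathfrak{k}\oplus\mathfrak{p}$. After passing to a double cover, $K$ acts on the spinors of $\mathfrak{p}$. Let $\Gamma\subset G$ be an arithmetic lattice of $\mathbb{Q}$-rank one, or any non-uniform lattice if $G$ has real rank one. We assume that only central elements of $\Gamma$ have fixed points in $G/K$. The spin structure and the flat bundle are encoded in a unitary representation $\varrho$ of $\Gamma$. The operator is $D=\sum R(X_i)\otimes c(X_i)$, where $X_i$ is an orthonormal basis of $\mathfrak{p}$ and $R$ is the right regular representation.

We use the following description of the ends \cite{borel,gr}. Each of the finitely many cusps corresponds to an element $H\in\mathfrak{p}$ whose eigenspaces $\fg_j$ in $\fg$ have $j\in\{0,\pm1,\pm2\}$. The parabolic subgroup with Lie algebra $\fg_0+\fg_1+\fg_2$ is $P=M_P\exp(\rz H)N_P$. The Lie algebra $\fm$ of $M_P$ is the orthogonal complement of $H$ in $\fg_0$ for the Killing form. The group $\Gamma_P=\Gamma\cap P$ is cocompact in $P^1=M_PN_P$, and its image in $M_P$ is discrete. The group $\Gamma\cap N_P$ determines lattices in $\fg_2$ and in $\fg_1\cong\mathrm{Lie}(N_P)/\fg_2$. The cusp is the union of the cross-sections $\Gamma_P\backslash P^1\exp(rH)K/K$, $r\ge r_0$.

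The spectral hypothesis of Theorem \ref{locsym} holds when the ends are fibered cusps satisfying Assumption \ref{a1}. It also holds when $\Gamma$ is arithmetic and $\varrho$ has finite image and no nonzero $(\Gamma\cap N_P)$-invariant vector at any cusp. In that case all $L^2$ sections are cuspidal on a finite cover, and Donnelly's bound \cite{donnelly} applies.

\begin{lemma}\label{iota}
Let $\gamma\in\Gamma_P$ be noncentral, with image of finite order in $M_P$. Let $C$ be an orbit of the identity component of $P^1$ in the $P^1$-conjugacy class of $\gamma$. Then there is $w\in K$ such that $\iota=\Ad(w)\circ\theta$ has finite order, fixes $H$, and fixes a point of $C$.
\end{lemma}

\begin{proof}
An element of $C$ has a power of the form $\exp(lX)\in N_P$, with $l\geq 1$ the exponent. It can therefore be written as $s\exp X$, with $s^l=1$ and $\Ad(s)X=X$. Conjugating within $C$, we may assume that $s\in K\cap M_P$. We have $X\ne0$, since $\gamma$ has no fixed point. Let $X_j\in\fg_j$ be the first nonzero component of $X$. A superscript $s$ will denote fixed points of $s$.

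The $M_P$-orbit of $lX_j$ meets a $\Gamma_P$-invariant lattice. By cocompactness, the orbit of $X_j$ is closed. In its $s$-fixed part, the orbits of the identity component of $M_P^s$ are open, because $[\fm,X']^s=[\fm^s,X']$ for $s$-fixed $X'$. So these orbits are closed too. As in the theory of minimal vectors \cite{kn}, conjugate so that $X_j$ has minimal norm in its orbit under that group.

Then $[X_j,\theta X_j]\in\fg_0^s=\fm^s\oplus\rz H$ is orthogonal to $\fm^s$, and its Killing product with $H$ is $-j|X_j|^2\neq 0$. Hence $X_j$, $H$, $\theta X_j$ span a $\theta$-stable copy of $\mathfrak{sl}_2(\rz)$ in $\fg^s$. If $j=1$, the representation theory of $\mathfrak{sl}_2$ shows that $\ad X_1:\fg_1^s\to\fg_2^s$ is onto. Conjugation by an element of $\exp\fg_1^s$ then removes the component $X_2$. So in both cases we may assume $X=X_j$.

On this copy of $\mathfrak{sl}_2(\rz)$, the involution $\theta$ equals $\Ad(w)$ for a Weyl element $w\in\exp\rz(X+\theta X)$. This element lies in $K$, commutes with $s$, and satisfies $\Ad(w)^4=1$. Therefore $\iota$ has finite order and fixes $H$, $X$ and $s$.
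\end{proof}

\begin{proof}[Proof of Theorem \ref{locsym}]
By \eqref{approx}, it is enough to show that $\Tr f(D)=0$ for $f\in\cS_{t_0}$ and some $t_0>0$. Indeed, $\Tr(De^{-tD^2})$ is then $O(t^\infty)$ as $t\to0$, so its Mellin transform is entire.

Let $k\in C_c^\infty(G)$ be the trace of the convolution kernel of $f(D)$ on $G/K$. It is invariant under conjugation by $K$, and it is supported on elements which move the base point by less than $t_0$. Pull-back by $\theta$ anticommutes with $D$, so $k\circ\theta=-k$. In particular $k$ vanishes on $K$, hence on the center. Up to a constant factor, the pointwise trace of $f(D)$ at $\Gamma gK$ is
\[\sum_{\gamma\in\Gamma}\tr\varrho(\gamma)\,k(g^{-1}\gamma g).\]
Fix $r_0$ large and then $t_0$ small. Outside the cusps the sum vanishes, since the injectivity radius is bounded below there. In a cusp, only elements $\gamma\in\Gamma_P$ contribute. Their images in $M_P$ move a point of $M_P/(K\cap M_P)$ by less than $t_0$. As the image of $\Gamma_P$ is discrete and cocompact, these images have finite order.

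Put $k_r(g)=k(e^{-rH}ge^{rH})$. Integrating the sum over the compact cross-section at height $r$, we obtain a finite linear combination of integrals of $k_r$ over orbits $C$ as in Lemma \ref{iota}, against invariant Radon measures. The automorphism $\iota$ attached to $C$ fixes $H$. So it preserves $P^1$ and satisfies $k_r\circ\iota=-k_r$. It preserves $C$ and, having finite order, also the invariant measure on $C$. Each of these integrals therefore vanishes. Since $f(D)$ is of trace class, Fubini's theorem gives $\Tr f(D)=0$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{atiyah} M.~F. Atiyah, \emph{Bott periodicity and the index of elliptic operators}, Quart. J. Math. Oxford \textbf{19} (1968), 113--140.

\bibitem{aps} M.~F. Atiyah, V.~K. Patodi and I.~M. Singer, \emph{Spectral asymmetry and Riemannian geometry I, II, III}, Math. Proc. Cambridge Philos. Soc. \textbf{77} (1975), 43--69; \textbf{78} (1975), 405--432; \textbf{79} (1976), 71--99.

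\bibitem{bar} C. B\"ar, \emph{The Dirac operator on hyperbolic manifolds of finite volume}, J. Differential Geom. \textbf{54} (2000), 439--488.

\bibitem{bgv} N. Berline, E. Getzler and M. Vergne, \emph{Heat kernels and Dirac operators}, Springer, 1992.

\bibitem{bc} J.-M. Bismut and J. Cheeger, \emph{$\eta$-invariants and their adiabatic limits}, J. Amer. Math. Soc. \textbf{2} (1989), 33--70.

\bibitem{bf} J.-M. Bismut and D.~S. Freed, \emph{The analysis of elliptic families II}, Comm. Math. Phys. \textbf{107} (1986), 103--163.

\bibitem{borel} A. Borel, \emph{Introduction aux groupes arithm\'etiques}, Hermann, 1969.

\bibitem{cgt} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. \textbf{17} (1982), 15--53.

\bibitem{donnelly} H. Donnelly, \emph{On the cuspidal spectrum for finite volume symmetric spaces}, J. Differential Geom. \textbf{17} (1982), 239--253.

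\bibitem{gr} H. Garland and M.~S. Raghunathan, \emph{Fundamental domains for lattices in ($\rz$-)rank 1 semisimple Lie groups}, Ann. of Math. \textbf{92} (1970), 279--326.

\bibitem{gilkey} P.~B. Gilkey, \emph{Invariance theory, the heat equation, and the Atiyah--Singer index theorem}, 2nd ed., CRC Press, 1995.

\bibitem{kn} G. Kempf and L. Ness, \emph{The length of vectors in representation spaces}, Lecture Notes in Math. \textbf{732}, Springer, 1979, 233--243.

\bibitem{lm} R. Lauter and S. Moroianu, \emph{Homology of pseudodifferential operators on manifolds with fibered cusps}, Trans. Amer. Math. Soc. \textbf{355} (2003), 3009--3046.

\bibitem{lesch} M. Lesch, \emph{Operators of Fuchs type, conical singularities, and asymptotic methods}, Teubner, 1997; arXiv:dg-ga/9607005.

\bibitem{lp} M. Lesch and N. Peyerimhoff, \emph{On index formulas for manifolds with metric horns}, Comm. Partial Differential Equations \textbf{23} (1998), 649--684.

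\bibitem{lmp2} P. Loya, S. Moroianu and J. Park, \emph{Adiabatic limit of the eta invariant over cofinite quotient of $\mathrm{PSL}(2,\rz)$}, arXiv:0705.4506.

\bibitem{lmp} P. Loya, S. Moroianu and J. Park, \emph{Regularity of the eta function on manifolds with cusps}, arXiv:0901.2404.

\bibitem{mm} R. Mazzeo and R.~B. Melrose, \emph{Pseudodifferential operators on manifolds with fibred boundaries}, Asian J. Math. \textbf{2} (1998), 833--866.

\bibitem{meni} R.~B. Melrose and V. Nistor, \emph{Homology of pseudodifferential operators I. Manifolds with boundary}, arXiv:funct-an/9606005.

\bibitem{dindex} S. Moroianu, \emph{Fibered cusp versus $d$-index theory}, arXiv:math/0610723.

\bibitem{wlom} S. Moroianu, \emph{Weyl laws on open manifolds}, Math. Ann. \textbf{340} (2008), 1--21.

\bibitem{ms} H. Moscovici and R.~J. Stanton, \emph{Eta invariants of Dirac operators on locally symmetric manifolds}, Invent. Math. \textbf{95} (1989), 629--666.

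\bibitem{park} J. Park, \emph{Eta invariants and regularized determinants for odd dimensional hyperbolic manifolds with cusps}, Amer. J. Math. \textbf{127} (2005), 493--534.

\bibitem{witten} E. Witten, \emph{Supersymmetry and Morse theory}, J. Differential Geom. \textbf{17} (1982), 661--692.

\end{thebibliography}

\end{document}
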